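# Link Diameter and Radius of a Simple Polygon in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the link diameter, the link radius and the link center of a simple polygon with $n$ vertices can be computed in $O(n)$ time. The previous bound for each of these problems, $O(n\log n)$, dates from the late 1980s. Our algorithm is deterministic and needs no general position assumption. In the same time it finds a link-farthest neighbor of every vertex and, for all $k$ at once, the region of points with eccentricity at most $k$. We encode these regions by *maximal dark arcs* of the boundary. There are only $O(n)$ such arcs over all $k$, and they obey a recurrence that can be evaluated by rotating calipers.

## 1 Introduction

The *link distance* $d(x,y)$ between two points of a polygon $P$ is the least number of segments in a polygonal path that joins them inside $P$. The *eccentricity* of a point is $\mathrm{ecc}(x):=\max_{y\in P}d(x,y)$, and

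$$\mathrm{diam}(P):=\max_{x\in P}\mathrm{ecc}(x),\qquad \mathrm{rad}(P):=\min_{x\in P}\mathrm{ecc}(x)$$

are the *link diameter* and the *link radius*. The points of minimum eccentricity form the *link center*. These notions model situations in which straight motion is cheap and every turn or relay has a price. This paper determines the time needed to compute them in a simple polygon.

### 1.1 Previous Work

Suri [19, 20] showed that the link distances from one point to all vertices of a triangulated simple polygon can be found in linear time. In 1987 he gave an $O(n\log n)$-time algorithm for the link diameter. Lenhart et al. [15] studied the structure of the link center and computed it in $O(n^2)$ time. Ke [13] and Djidjev, Lingas and Sack [7] reduced this to $O(n\log n)$.

For the other standard metrics, linear-time algorithms have since been found (see Table 1). For the link distance they were found only when both the polygon and the paths are rectilinear [16, 17]. Arseneva et al. [2], in their study of rectilinear domains with holes, describe improving the $O(n\log n)$ bounds, or ruling out an improvement, as a longstanding open problem. They also asked for any algorithm for the link diameter and radius in polygons with holes, and Hagedoorn and Polishchuk [10] recently gave polynomial-time ones. To our knowledge, the question for simple polygons has remained open.

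| Metric | Diameter | Radius and center |
|---|---|---|
| Euclidean | $O(n)$ [11] | $O(n)$ [1] |
| $L_1$ | $O(n)$ [3] | $O(n)$ [3] |
| Rectilinear link | $O(n)$ [16] | $O(n)$ [17] |
| Link, previously | $O(n\log n)$ [19, 20] | $O(n\log n)$ [7, 13] |
| Link, this paper | $O(n)$ (Thm. 5) | $O(n)$ (Thm. 6) |

*Table 1: Running times in a simple polygon with $n$ vertices.*

### 1.2 Results

We settle the problem with optimal $O(n)$-time algorithms for the link diameter, the link radius and the entire link center. In fact we compute the whole eccentricity function: we obtain all the sets

$$C_k:=\{x\in P:\mathrm{ecc}(x)\le k\}$$

and a farthest neighbor of every vertex in $O(n)$ total time.

The proof has three ingredients. In Section 2 we consider the maximal boundary arcs that are more than $k$ links away from some source, and show that they alone determine the maximal arcs for $k+1$. In Section 3 we show that, for a suitable set of sources, the arcs for $k$ end in a band of constant width in the link distance. Each part of $P$ therefore matters for only $O(1)$ values of $k$. In Section 4 we carry out one step of the recurrence without any binary search. Section 5 combines the three.

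Several ideas come from earlier work. Windows are due to Suri [19], and the view of the center as an intersection of geodesically convex link balls is from [15]. Ke's algorithm [13] also produces a sequence of sets of chords, at $O(\log n)$ time per step. Discarding nested arcs is familiar in one-link problems, through non-redundant components [6] and essential cuts, the latter computed in linear time by Tan [21]. Lemma 4 adapts the double sweep for hyperbolic spaces [5]. Theorem 3 combines the bridging of two funnels [8] with rotating calipers [22]. Its closest relative is the amortized evaluation of geodesic distances by Hershberger and Suri [11].

### 1.3 Preliminaries

Throughout, $P$ is a closed simple polygon with $n$ vertices. Collinear vertices are allowed, and paths may touch the boundary $\partial P$. Like the earlier algorithms, ours runs on a real RAM (see [12] for the bit complexity of link paths). Topological terms are relative to $P$, and we call the relative boundary of a set its *frontier*.

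A point $x$ *sees* $y$ if the segment $xy$ lies in $P$. Every point sees all sufficiently close points of $P$. The ball $N_k(u):=\{x:d(u,x)\le k\}$ is compact and connected, with $N_0(u)=\{u\}$. The ball $N_{k+1}(u)$ consists of the points that see some point of $N_k(u)$.

**Arcs.** We parametrize $\partial P$ counterclockwise by the reals, with period $n$ and with the vertices at the integers. An *arc* is an open interval $(a,b)$ with $a<b\le a+n$, and we identify it with its image in $\partial P$. A family of arcs is *proper* if none contains another. Repeated periodically, a proper family forms a sequence $(a_i,b_i)$ in which both endpoints strictly increase. From any list of arcs sorted by first endpoint, a scan of two periods extracts the inclusion-maximal ones in linear time.

**Geodesics.** We write $\gamma(x,y)$ for the *geodesic*, the unique Euclidean shortest path from $x$ to $y$ in $P$. It bends only at reflex vertices, and every locally shortest path is a geodesic. A set is *geodesically convex* if it contains the geodesic between any two of its points.

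For $r\in\partial P$ and $x\neq r$, let $\theta_r(x)$ be the counterclockwise angle from the edge leaving $r$ to the first segment of $\gamma(r,x)$. Angles are stored as direction vectors and compared by orientation tests. We use two standard properties of geodesics (see [14, 18]).

* **(G1)** For $x,y\ne r$, the path $\gamma(x,y)$ passes through $r$ if and only if $|\theta_r(x)-\theta_r(y)|\ge\pi$. It bends at $r$ if and only if the inequality is strict.
* **(G2)** The function $\theta_r$ is continuous on $P\setminus\{r\}$ and monotone along every geodesic that avoids $r$. Along the arc $(r,r+n)$ it is nondecreasing, from $0$ to the interior angle at $r$.

By (G1) and (G2), a bend of $\gamma(x,y)$ persists when $y$ moves slightly. This gives a third property.

* **(G3)** Fix $x$, and group the points $y$ not seen from $x$ by the first bend of $\gamma(x,y)$. Each group is open. In particular, $\theta_r$ is locally constant at every point not seen from $r$.

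**Subroutines.** Each of the following can be computed in $O(n)$ time:

* a triangulation of $P$ [4];
* the shortest path tree of a vertex $x$, with a partition of $\partial P$ into $O(n)$ intervals on each of which the parent in this tree is constant [9];
* the link distances from one vertex to all vertices [19, 20].

We fix one triangulation. A *subpolygon* is a union of triangles that form a subtree of the dual tree. It is a simple polygon and is geodesically convex in $P$.

## 2 Maximal Dark Arcs

We first describe the complement of a link ball. We then show that its trace on $\partial P$ determines the next larger ball.

**Definition 1 (Shadow).** Let $r$ be a vertex and let $y\ne r$ be a point of $P$. The sets

$$\{x\ne r:\theta_r(x)<\theta_r(y)-\pi\}\quad\text{and}\quad\{x\ne r:\theta_r(x)>\theta_r(y)+\pi\},$$

when nonempty, are the *forward shadow* and the *backward shadow* of $y$ at $r$.

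The two kinds are mirror images, so in proofs we usually treat only forward shadows.

**Lemma 1.** *Let $K$ be a shadow at $r$.*

*(a) $K$ is open, and both $K$ and $P\setminus K$ are geodesically convex.*

*(b) $K\cap\partial P$ is an arc that contains a vertex and has $r$ as an endpoint. The frontier of $K$ is the segment joining the endpoints of this arc, called the window of $K$.*

*(c) A segment in $P$ that meets the window and is collinear with it has no point in $K$.*

*(d) Let $K'$ be another shadow. If the arc of $K$ lies in the arc of $K'$, then $K\subseteq K'$. If the two arcs cover $\partial P$, then $K\cup K'=P$.*

*Proof.* Write $K=\{\theta_r<\varphi\}$, where $0<\varphi<\pi$.

(a) The set $K$ is open by (G2). A geodesic between two points of $K$ avoids $r$ by (G1), so it stays in $K$ by (G2). A geodesic between two points outside $K$ either avoids $r$, in which case $\theta_r$ is monotone along it, or contains $r$, in which case $\theta_r$ is constant on each side of $r$. Either way it avoids $K$.

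(b) By (G2), $K\cap\partial P$ is an arc $(r,z)$ with $r+1<z\le r+n-1$ and $\theta_r(z)=\varphi$. Since $\theta_r$ is not locally constant at $z$, (G3) shows that $r$ sees $z$. The segment $\sigma=rz$ avoids $K$, so together with the arc it bounds a simple polygon inside $P$. Let $W$ be this polygon with $\sigma$ removed. It is open and has frontier $\sigma$. The connected set $K$ meets $W$ and avoids $\sigma$, so $K\subseteq W$.

For any $x\ne r$, prolong the last segment of $\gamma(r,x)$ until it reaches a point $\bar x\in\partial P$. The result is a geodesic, so $\theta_r(\bar x)=\theta_r(x)$. If $x\in W$, the prolongation avoids $\sigma$, because geodesics from $r$ to points of $\sigma$ lie in $\sigma$. Hence $\bar x\in(r,z)$ and $x\in K$. Thus $K=W$.

(c) The union of such a segment with $\sigma$ is a segment in $P$ containing $r$. On it, $\theta_r$ takes only the values $\varphi$ and $\varphi+\pi$.

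(d) The prolongation used in (b), applied to $K'$, shows that every $x\notin K'$ lies on a geodesic between two points of $\partial P\setminus K'$. Under the first hypothesis both points are outside $K$, and under the second both are in $K$. Now apply (a). ∎

Let $B\subseteq P$ be nonempty, compact and connected, and let $r\notin B$ be a vertex. The *shadows of $B$ at $r$* are the forward shadow of a point of $B$ minimizing $\theta_r$ and the backward shadow of a point of $B$ maximizing $\theta_r$.

**Lemma 2.** *No point in a shadow of $B$ sees a point of $B$. Conversely, every connected component of the set of points that see no point of $B$ is a shadow of $B$.*

*Proof.* The first claim follows from (G1).

Suppose that $x$ sees no point of $B$. By (G3) and the connectedness of $B$, the paths $\gamma(x,y)$ with $y\in B$ have a common first bend. Let $r$ be their last common bend. Then $r\notin B$. Also, $r$ sees a point of $B$, since otherwise the same argument applied to $r$ would give a later common bend. By (G1), $|\theta_r(x)-\theta_r(y)|>\pi$ for all $y\in B$, and by connectedness the sign of the difference is constant. So $x$ lies in a shadow $K$ of $B$ at $r$, say the forward one.

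Let $y\in B$ minimize $\theta_r$. We may assume that $r$ sees $y$. Otherwise $y$ lies in one of the open groups that (G3) defines for $r$. The connected set $B$ is not contained in this group, so it contains a frontier point $y'$ of the group. That point belongs to no group and hence is seen from $r$. By continuity $\theta_r(y')=\theta_r(y)$, so we can replace $y$ by $y'$.

The window of $K$ prolongs the segment $yr$, so all its points see $y$. Thus $K$ is open and connected, none of its points sees a point of $B$, and all its frontier points do. Hence $K$ is the component containing $x$. ∎

**Definition 2 (Dark arc).** A *$k$-pocket* of a point $u$ is a connected component of $P\setminus N_k(u)$. If $u$ is a vertex, the intersection of a $k$-pocket with $\partial P$ is a *$k$-dark arc* with *source* $u$.

For $k\ge1$, Lemma 2 with $B=N_{k-1}(u)$ shows that every $k$-pocket is a shadow. Each point of its window lies in $N_k(u)$ and sees points of the pocket, so its distance from $u$ is exactly $k$. Since every pocket contains a vertex, *every point of $P$ has a farthest neighbor that is a vertex*. A vertex $u$ has a single $0$-dark arc, namely $(u,u+n)$, and we regard $\{u\}$ as its window.

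The *children* of an arc $(a,b)$ are the forward shadows of $b$ and the backward shadows of $a$, taken at all vertices $r\in(a,b)$. The arc of a child has both endpoints in $(a,b)$. Children are defined without reference to a source, and this lets us treat many sources together.

**Theorem 1.** *Let $S$ be a set of vertices, and let $\mathcal D_k$ consist of the inclusion-maximal arcs among all $k$-dark arcs with a source in $S$. Then $\mathcal D_{k+1}$ consists of the maximal arcs among the arcs of the children of the members of $\mathcal D_k$. Moreover, if $J'\in\mathcal D_{k+1}$ arises from $J\in\mathcal D_k$, then every source of $J$ in $S$ is a source of $J'$.*

*Proof.* Let $(a,b)$ be a $k$-dark arc with source $u$, let $r\in(a,b)$ be a vertex, and put $B=N_k(u)$. The set $B\cap\partial P$ lies in $[b,a+n]$ and contains both ends of this interval. Every other point of $B$ lies on a segment in $B$ with both ends on $\partial P$, obtained by prolonging the last link of a minimum-link path from $u$ in both directions. By (G2), the minimum of $\theta_r$ on $B$ is therefore attained at $b$, and the maximum at $a$. So the shadows of $N_k(u)$ are exactly the children of the $k$-dark arcs of $u$.

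By Lemma 2, each such child is contained in a $(k+1)$-pocket of $u$, and each $(k+1)$-pocket of $u$ is such a child. By (G2), enlarging an arc can only enlarge its children. Hence the arc of every child of a member of $\mathcal D_k$ lies in a $(k+1)$-dark arc with a source in $S$, and every such dark arc lies in the arc of a child of a member of $\mathcal D_k$. The two finite families therefore have the same maximal members.

Finally, if $u\in S$ is a source of $J$, then $J'$ lies in a $(k+1)$-dark arc of $u$, and it equals that arc by maximality. ∎

## 3 Locating the Maximal Arcs

The diameter can be $\Theta(n)$, so we cannot afford to scan all of $P$ for each application of Theorem 1. We now choose $S$ so that the arcs of $\mathcal D_k$ end in a small and predictable part of $P$. We use the fact that the link distance behaves like a tree metric up to an additive constant. The constants below are not optimized.

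**Lemma 3.** *(a) Let $\sigma\subseteq P$ be a segment or a triangle that meets every path from $x$ to $y$. Then $d(x,w)+d(w,y)\le d(x,y)+3$ for all $w\in\sigma$.*

*(b) Any four points of $P$ satisfy*

$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+6 .$$

*Proof.* (a) Splitting a minimum-link path at a point of $\sigma$ adds at most one link. Joining both halves to $w$ adds at most two more.

(b) Choose a triangle containing each of the four points. In the dual tree, the paths for $xz$ and $yw$ share a node, or the paths for $xw$ and $yz$ do. Indeed, if the first two are disjoint, then an edge separating them lies on both of the last two. Let $c$ be a point of the shared triangle. By (a), the right-hand side is at least $d(x,c)+d(y,c)+d(z,c)+d(w,c)$, which is at least the left-hand side. ∎

**Lemma 4.** *In $O(n)$ time we can find vertices $\rho,s_1,s_2$ and an integer $H$ with the following properties, where $\delta(x):=d(\rho,x)$. We have $H\le\delta(s_i)\le H+4$ for $i=1,2$, and every $x\in P$ satisfies*

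$$\delta(x)\le H+16\qquad\text{and}\qquad\max_i d(x,s_i)\ge\delta(x)+H-10 .$$

*Proof.* Take any vertex $v$, a vertex $s_1$ farthest from $v$, and a vertex $s_2$ farthest from $s_1$. Put $L=d(s_1,s_2)$ and $H=\lfloor L/2\rfloor$. For all $x,y$, Lemma 3(b) gives $d(x,y)+d(v,s_1)\le d(v,s_1)+L+6$. Thus $\mathrm{diam}(P)\le L+6$.

Consider the dual path from a triangle at $s_1$ to a triangle at $s_2$. The edges of its triangles form a connected graph, and $d(s_1,\cdot)$ changes by at most one along each edge. So one of these triangles has a vertex $\rho$ with $d(s_1,\rho)=H$. The triangle inequality and Lemma 3(a) give $H\le\delta(s_2)\le L+3-H\le H+4$.

Applied to $\rho,x,s_1,s_2$, Lemma 3(b) now yields

$$\delta(x)+L\le \max_i d(x,s_i)+H+10 .$$

The first claimed inequality follows because the maximum is at most $L+6$, and the second because $L\ge 2H$. The computation needs only the link distances from $v$, $s_1$ and $\rho$. ∎

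By Lemma 4 and the triangle inequality, every $x\in P$ satisfies

$$\delta(x)+H-10\le\mathrm{ecc}(x)\le\delta(x)+H+16. \tag{1}$$

From now on, $S$ is the set of vertices $u$ with $\delta(u)\ge H-10$, and $\mathcal D_k$ refers to this set. Note that $s_1,s_2\in S$.

**Theorem 2.** *The following hold for every $k\ge0$.*

*(a) $P\setminus C_k$ is the union of the pockets whose arcs belong to $\mathcal D_k$.*

*(b) Every endpoint $w$ of an arc of $\mathcal D_k$ satisfies $\bigl|\,\delta(w)-|k-H|\,\bigr|\le 19$.*

*Proof.* (a) Let $u$ be a vertex farthest from $x$. By (1), $\delta(u)\ge\mathrm{ecc}(x)-\delta(x)\ge H-10$, so $u\in S$. Hence $P\setminus C_k$ is the union of all $k$-pockets of vertices in $S$. For $k=0$ all their arcs are maximal. For $k\ge1$, Lemma 1(d) allows us to drop the pockets whose arcs are not maximal.

(b) Let $K$ be the pocket of the arc, $\sigma$ its window, and $u\in S$ a source. We have $d(u,w)=k$ and $|\delta(u)-H|\le16$. This settles $k=0$, where $w=u$. In general it gives

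$$\delta(w)\ge|k-\delta(u)|\ge|k-H|-16.$$

For the upper bound, choose $s\in\{s_1,s_2\}$ with $d(w,s)\ge\delta(w)+H-10$. There are three cases.

* Suppose that $\rho\in K$. Then $\sigma$ meets every path from $u$ to $\rho$. Lemma 3(a) gives $k+\delta(w)\le\delta(u)+3$, so $\delta(w)\le H-k+19$.
* Suppose that $\rho\notin K$ and $s\in K$. Then $\sigma$ meets every path from $\rho$ to $s$. Lemma 3(a) gives $\delta(w)+d(w,s)\le H+7$, so $\delta(w)\le8$.
* Suppose that $\rho,s\notin K$. If $d(w,s)\ge k+2$, then the connected set $N_k(s)$ avoids $\sigma$, and hence also $K$. Then $K\cup\sigma$ lies in one $k$-pocket of $s$, contradicting the maximality of the arc of $K$. Thus $d(w,s)\le k+1$, and $\delta(w)\le k-H+11$. ∎

## 4 Computation via Rotating Calipers

Constructing one child takes a geodesic query and a ray shot. With standard data structures each costs $O(\log n)$ time. In this section we obtain all maximal children at constant amortized cost. Both results of the section hold for an arbitrary simple polygon.

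Call a sequence of pairs $(p_i,q_i)$ *monotone* if each $p_i$ is a vertex, $p_i<q_i<p_i+n$, and the sequences $(p_i)$ and $(q_i)$ are nondecreasing and stay in $[0,2n]$.

**Theorem 3.** *Given a monotone sequence of $m$ pairs $(p,q)$ online, we can report the initial direction of every $\gamma(p,q)$ in $O(n+m)$ total time.*

The idea is that the direction in which the geodesic crosses a fixed diagonal turns only counterclockwise. We use it as the direction of a pair of calipers.

*Proof.* First assume that there is a diagonal $xy$ such that $p$ always advances within the boundary chain from $x$ to $y$, and $q$ within the chain from $y$ to $x$. Choose coordinates $(X,Y)$ with $x=(0,0)$ and $y=(1,0)$. Near the diagonal, the side of $p$ is below and the side of $q$ is above. By the *slope* of a segment we mean $\Delta X/\Delta Y$.

*Funnels.* Compute the shortest path trees $T_x$ and $T_y$, breaking ties so that a geodesic has a node at every vertex it touches. Since the queries advance monotonically, scanning the boundary partitions gives the parents of all query points in $O(n+m)$ time.

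The *apex* of a boundary point $t$ is the last common point of $\gamma(t,x)$ and $\gamma(t,y)$. If $t$ has the same parent in both trees, its apex is that of the parent, and otherwise it is $t$ itself. So the apices of all vertices can be precomputed. The *funnel* of $t$ consists of the two geodesics from its apex to $x$ and $y$.

Three kinds of queries take constant time, because $\gamma(p,q)$ meets $xy$:

* If $p\in\{x,y\}$, the answer is the first edge of a tree path, which we precompute for all vertices.
* Otherwise, if $p$ is not its own apex, the geodesic starts towards the common parent of $p$.
* Otherwise, if the apex of $q$ is $x$ or $y$, the geodesic passes through that point. It starts towards the parent of $p$ in the corresponding tree.

We remove these queries from the sequence. In the remaining ones, each funnel consists of two inward convex chains inside the nondegenerate triangle spanned by $xy$ and the apex [14]. List the funnel of $q$ from $x$ to $y$, and the funnel of $p$ from $y$ to $x$. In both lists the slopes of the edges are nonincreasing.

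For $t\in\{p,q\}$ and $\mu\in\mathbb R$, the *tangent vertex* $w$ is the vertex of the list of $t$ that separates the edges of slope at least $\mu$ from the others. Put

$$f_t(\mu):=X(w)-\mu Y(w).$$

The line of slope $\mu$ through $w$ meets the diagonal at $c=(f_t(\mu),0)$. By the funnel property [14], $\gamma(c,t)$ consists of the segment $cw$, the chain from $w$ to the apex, and the geodesic from the apex to $t$. As $\mu$ grows, $f_q$ falls continuously from $1$ to $0$ and $f_p$ rises continuously from $0$ to $1$. Both are strictly monotone where their value lies in $(0,1)$. So $G:=f_p-f_q$ is piecewise linear, continuous and nondecreasing, from $-1$ to $1$.

*A zero of $G$ answers the query.* Let $G(\mu)=0$, and let $c$ be the common point on the diagonal. If $c$ is interior to $xy$, then $\gamma(p,c)$ followed by $\gamma(c,q)$ is straight at $c$, and hence is the geodesic. If $c=x$, the first edges of $\gamma(x,p)$ and $\gamma(x,q)$ both lie in the halfplane $X\le\mu Y$. The angle between them inside $P$ contains the direction towards $y$, which is outside this halfplane. So the angle is at least $\pi$, and $c\in\gamma(p,q)$ by (G1). The case $c=y$ is symmetric. In every case the answer is the initial direction of $\gamma(p,c)$, which we read off from the tangent vertex of $p$.

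*The zero can be chosen nonincreasing over time.* Fix $c=(\xi,0)$ with $0<\xi<1$. We have $f_q(\mu)>\xi$ exactly when the first segment of $\gamma(c,q)$ has slope greater than $\mu$. Likewise, $f_p(\mu)<\xi$ exactly when the first segment of $\gamma(c,p)$ has slope greater than $\mu$. Apply (G2) at $c$ in each of the two polygons into which $xy$ cuts $P$. As $p$ and $q$ advance, both first segments turn counterclockwise, so their slopes do not increase. Hence, pointwise, $f_q$ never increases and $f_p$ never decreases. If $\mu$ is the zero used for one query, then $G(\mu)\ge0$ for the next query.

*The sweep.* We maintain both funnel lists, the value $\mu$, and the two tangent vertices. For the first query we start with $\mu$ larger than all slopes in its funnels.

For each later query we update a list by climbing from the new apex in $T_x$ and in $T_y$ until we meet the respective old chain. This replaces one contiguous sublist by another. The tangent vertex for the current $\mu$ is either unchanged or found by scanning the new sublist. We then lower $\mu$ from one edge slope to the next, advancing the tangent vertices, until we reach a zero of $G$. Between consecutive slopes $G$ is linear, so each step takes constant time.

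By (G1) and (G2), the points $t\in\partial P$ for which a given tree edge lies on $\gamma(x,t)$ form $O(1)$ intervals, and the same holds for $\gamma(y,t)$. The edge is in the funnel of $t$ when it lies on exactly one of these two paths. So each tree edge enters and leaves each list $O(1)$ times. A query point that is not a vertex contributes at most two further edges. All updates thus take $O(n+m)$ time. Since $\mu$ never increases, it sweeps past each of these $O(n+m)$ edges at most once. This proves the theorem when there is a separating diagonal.

*The general case.* A counterclockwise walk just inside $\partial P$ is an Euler tour of the dual tree, and it crosses each diagonal twice per period. Assign a point of $[j,j+1)$ to the moment at which the walk passes the edge from $j$ to $j+1$. Then $p$ and $q$ each make $O(n)$ steps of the tour in total.

We divide the queries into phases. Suppose that the triangles of the first query of a phase are joined by the dual path $\Delta_0,\dots,\Delta_\ell$. In a rooted dual tree we find this path in $O(1+\ell)$ time. If $\ell=0$, then $p$ sees $q$, and the phase ends.

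Otherwise, let $j=\lceil\ell/2\rceil-1$. The phase lasts as long as neither point has advanced more than $j$ steps. During this time neither tour crosses the diagonal between $\Delta_j$ and $\Delta_{j+1}$. The path and the next $j$ triangles of both tours form a subpolygon of size $O(\ell)$, in which we run the algorithm above.

A phase costs $O(\ell)$ plus a constant per query. When a phase with $\ell\geq1$ gives way to the next, one of the points has advanced at least $\ell/2$ steps. So the values of $\ell$ sum to $O(n)$. ∎

Because only maximal arcs are wanted, Theorem 3 also replaces the ray shots.

**Lemma 5.** *Given a proper family of $m$ arcs in boundary order, the maximal arcs of their children can be computed in $O(n+m)$ time. They are reported in boundary order, each with an input arc from which it arises.*

*Proof.* We treat forward children. Process, in increasing order, the vertices $r\in[0,n)$ that lie in some input arc. Let $b(r)$ be the largest second endpoint of an arc containing $r$ in the periodic sequence. It is nondecreasing in $r$ and is found by a scan. The largest forward child at $r$ is $\{\theta_r<\varphi(r)\}$, where $\varphi(r):=\theta_r(b(r))-\pi$. We skip $r$ if $\varphi(r)\le0$. Otherwise the arc of this child is $(r,z(r))$, where $z(r)$ is the first point after $r$ at which $\theta_r\ge\varphi(r)$.

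Let $Z$ be the largest value of $z$ found so far, initially $-\infty$. If $Z>r$ and $\theta_r(Z)\ge\varphi(r)$, then $z(r)\le Z$. The arc is then contained in an earlier one, and we discard it without computing $z(r)$.

Otherwise $z(r)>\max\{Z,r\}$. We test the vertices $q>\max\{Z,r\}$ in increasing order until $\theta_r(q)\ge\varphi(r)$. Then $z(r)$ is the intersection of the edge from $q-1$ to $q$ with the line of the window. By Lemma 1(c), this is a single point. We record the arc and set $Z:=z(r)$.

The tested vertex $q$ never moves backwards, so there are $O(n)$ tests. The pairs $(r,b(r))$, the pairs $(r,Z)$ and the pairs $(r,q)$ form three monotone sequences. Three instances of Theorem 3 therefore supply all the angles in $O(n)$ time.

Backward children are handled in the mirror image. The recorded arcs include all maximal ones and form $O(1)$ sorted lists. We merge the lists and extract the maximal arcs. ∎

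## 5 Computing the Diameter and the Radius

We now run Lemma 5 only inside the bands given by Theorem 2(b). Passing to a subpolygon can change link distances. This does no harm, because children are defined by geodesics alone.

**Theorem 4.** *All the families $\mathcal D_k$ have total size $O(n)$. They can be computed in $O(n)$ total time, each in boundary order and with a source for every arc.*

*Proof.* Let the *band* $\mathcal T_k$ be the set of triangles that have a vertex $v$ with $\bigl|\delta(v)-|k-H|\bigr|\le22$. Each triangle lies in $O(1)$ bands, so $\sum_k|\mathcal T_k|=O(n)$. By bucketing we build all bands in $O(n)$ time. One pass along $\partial P$ also gives, for each band, the sorted list of the edges of $P$ that belong to its triangles.

Each arc of $\mathcal D_k$ has a vertex as an endpoint, and this vertex lies in the band by Theorem 2(b). A vertex is an endpoint of at most two arcs of a proper family. Hence $|\mathcal D_k|=O(|\mathcal T_k|)$.

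We start from $\mathcal D_0=\{(u,u+n):u\in S\}$ and stop at the first empty family, after $O(n)$ levels. It suffices to obtain $\mathcal D_{k+1}$ from $\mathcal D_k$ in $O(1+|\mathcal T_k|)$ time.

*The step.* The connected components of $\mathcal T_k$ in the dual tree are subpolygons. Call a point *inner* to a component $Q$ if every triangle containing it belongs to $Q$. For a point of $Q$, this means that it lies on none of the diagonals bounding $Q$. Near an inner point, $P$ and $Q$ coincide.

Let $J=(a,b)\in\mathcal D_k$. The triangles meeting $N_2(a)$ are connected in the dual tree. Their vertices are within distance $3$ of $a$, so they belong to $\mathcal T_k$ by Theorem 2(b). Thus all of $N_2(a)$, including $a$ and $b$, is inner to a single component. We assign $J$ to this component.

In each component $Q$, we replace the assigned arcs by the arcs of $\partial Q$ with the same endpoints and apply Lemma 5. We keep only the output arcs whose two endpoints are inner to $Q$, and read them as arcs of $\partial P$. Using the sorted edge list of the band, we merge the kept arcs of all components into boundary order, and we extract the maximal ones. Sources are inherited as in Theorem 1. All this takes $O(1+|\mathcal T_k|)$ time.

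*Correctness.* Points of $\partial P\cap\partial Q$ have the same cyclic order on both boundaries. Geodesics in $Q$ are geodesics in $P$, so the two versions of $\theta_r$ differ on $Q$ by a constant. A child in $Q$ is therefore the intersection of $Q$ with the corresponding child in $P$. Being an endpoint of the arc of a shadow is a local property. Hence, if the arc of either of these two children has both endpoints inner to $Q$, the other arc has the same endpoints. In particular, every kept arc is the arc of a child of a member of $\mathcal D_k$. By Theorem 1, it remains to show that every $J'\in\mathcal D_{k+1}$ is kept.

Let $J'$ arise from $J=(a,b)\in\mathcal D_k$, which has source $u$ and is assigned to $Q$. The endpoints of $J'$ lie in $J$, and by Theorem 1 they lie in $N_{k+1}(u)$. So each of them sees a point of $N_k(u)$, and hence a point of the window of $J$. They are thus in $N_2(a)$ and inner to $Q$. It follows that the arc $J'_Q$ of $\partial Q$ with these endpoints is the arc of a child in $Q$.

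Suppose that $J'_Q$ is strictly contained in the arc of another child in $Q$, at a vertex $r$. Let $J''$ be the arc of the corresponding child in $P$. Then $J''$ contains an endpoint of $J'$, and it contains points of $J'$ arbitrarily close to both endpoints. Neither $J'$ nor $J''$ contains $r$. Cutting $\partial P$ at $r$ turns both into intervals of a line and shows that $J'\subsetneq J''$. This contradicts Theorem 1. So $J'_Q$ is maximal in $Q$, and $J'$ is kept. ∎

### 5.1 Computing the Diameter

**Theorem 5.** *The link diameter of a simple polygon with $n$ vertices, a diametral pair, and the eccentricity and a link-farthest neighbor of every vertex can be computed in $O(n)$ time.*

*Proof.* By Theorem 2(a), the diameter is the least $k$ with $\mathcal D_k=\emptyset$. Any point of an arc of $\mathcal D_{k-1}$ forms a diametral pair with the source of that arc.

For a vertex $v$, the largest $k$ such that $v$ lies in an arc of $\mathcal D_k$ is $\mathrm{ecc}(v)-1$, and the source of that arc is a farthest neighbor of $v$. By (1), there are only $O(1)$ candidates for this $k$. We place the vertices, in boundary order, into one list for each of their candidates, and merge the list for $k$ with $\mathcal D_k$. The total time is $O(n)$. ∎

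### 5.2 Computing the Radius

The set $C_k$ may avoid $\partial P$ altogether, so the radius requires more than a test of whether the arcs cover the boundary. We intersect the complements of the pockets much as one intersects halfplanes sorted by slope.

**Lemma 6.** *Given $\mathcal D_k$ for some $k\ge1$, we can decide in $O(1+|\mathcal D_k|)$ time whether $C_k$ is empty. If it is not, we obtain its boundary as a cyclic list of segments and intervals of $\partial P$.*

*Proof.* If $\mathcal D_k$ is empty, then $C_k=P$. Otherwise write it as a periodic sequence $J_i=(a_i,b_i)$, with pockets $K_i$ and windows $\sigma_i$ directed from $a_i$ to $b_i$.

Two of the arcs cover $\partial P$ exactly when, for some $i$, the last arc starting before $b_i$ ends after $a_i+n$. We test this by a scan. If it happens, then $C_k=\emptyset$ by Lemma 1(d). Assume from now on that it does not. Then no arc contains both endpoints of another.

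Write $j\prec i$ if $a_j<a_i<b_j$. In this case $\sigma_i$ starts inside $K_j$ and ends outside it. By Lemma 1(a)–(c), the windows $\sigma_j$ and $\sigma_i$ meet in exactly one point. The pocket $K_j$ covers exactly the part of $\sigma_i$ strictly before that point, and $K_i$ covers exactly the part of $\sigma_j$ strictly after it. A pocket that contains neither endpoint of $\sigma_i$ avoids $\sigma_i$, by Lemma 1(a).

The *start* of $i$ is the point $\sigma_{i-1}\cap\sigma_i$ if $i-1\prec i$, and $a_i$ otherwise. The *end* of $i$ is the point $\sigma_i\cap\sigma_{i+1}$ if $i\prec i+1$, and $b_i$ otherwise. Call $i$ *inverted* if its end comes strictly before its start on $\sigma_i$.

Suppose that $i$ is inverted. Then $i-1\prec i\prec i+1$ and $\sigma_i\subseteq K_{i-1}\cup K_{i+1}$. The set $A:=P\setminus(K_{i-1}\cup K_{i+1})$ is geodesically convex and avoids the frontier of $K_i$. So it is either disjoint from $K_i$ or contained in $K_i$. The order of the endpoints tells us which.

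* If $a_{i+1}<b_{i-1}$, then $J_i\subseteq J_{i-1}\cup J_{i+1}$. These two arcs do not cover $\partial P$, so $A$ contains a point of $\partial P$ outside $K_i$. Hence $K_i\subseteq K_{i-1}\cup K_{i+1}$. We delete $J_i$ from the cyclic list, which leaves the union of the pockets unchanged.
* If $b_{i-1}\le a_{i+1}$, then the point $b_{i-1}$ lies in $J_i$ but in neither neighboring arc, as $b_{i+1}\le a_i+n<b_{i-1}+n$. Hence $A\subseteq K_i$, and we report that $C_k=\emptyset$.

We repeat this while some index is inverted. A deletion affects only the two neighbors, so the process takes linear time.

Suppose that it ends with no index inverted, and let $\tau_i$ be the closed segment from the start to the end of $i$. We claim that $\tau_i\subseteq C_k$. Fix $j$. We show by induction on $i$ that $\tau_i$ avoids $K_j$ whenever $j\prec i$. For $i=j+1$ this holds by definition. For larger $i$ we have $j\prec i-1\prec i$, so $\tau_i$ starts where $\tau_{i-1}$ ends. By induction this point is outside $K_j$. Since $K_j$ covers an initial part of $\sigma_i$, all of $\tau_i$ is outside $K_j$. The case $i\prec j$ is symmetric, and no other pocket meets $\sigma_i$. This proves the claim.

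Thus $C_k$ is nonempty, and every $\tau_i$ belongs to its frontier. Conversely, a frontier point of $C_k$ lies on some $\sigma_i$ and outside $K_{i-1}\cup K_{i+1}$, so it lies on $\tau_i$. The boundary of $C_k$ therefore consists of the segments $\tau_i$ and the nonempty intervals $[b_i,a_{i+1}]$, in cyclic order. This includes the cases in which $C_k$ degenerates to a path or a point. ∎

The radius is the least $k\geq 1$ with $C_k\ne\emptyset$, and the link center is that set. Applying Lemma 6 to every family produced by Theorem 4 gives our final result.

**Theorem 6.** *The link radius and the link center of a simple polygon with $n$ vertices can be computed in $O(n)$ time. The boundaries of all the sets $C_k$ with $\mathrm{rad}(P)\le k\le\mathrm{diam}(P)$ can be computed in $O(n)$ total time, with intervals of $\partial P$ represented by their endpoints.*

## 6 Conclusions

The diameter and the center of a simple polygon can now be found in linear time under each of the four metrics of Table 1. Apart from one triangulation and three single-source link distance computations, our algorithm uses only shortest path trees and scans of sorted lists.

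The absence of holes is essential to the method. With even one hole, a pocket may be bounded by windows that arrive along different routes, and then it is no longer determined by an arc of the boundary. It would be interesting to know whether near-linear time is possible for a constant number of holes, and how far the polynomial bounds of [10] can be lowered in general. Another question concerns bit complexity. The coordinates of windows can grow with $k$ [12], whereas the diameter and the radius are small integers, so it may be possible to find them without constructing the windows exactly.
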